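\documentclass{elsarticle}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newproof{pfstab}{Proof of Theorem \ref{stab}}
\newproof{pfmain}{Proof of Theorem \ref{main} and Corollary \ref{mcc}}
\newproof{pfrange}{Proof of Theorem \ref{range}}

\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremal Graphs Without 4-Cycles Near Polarity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all large $q$, even or odd, a $C_4$-free graph on $q^2+q$ vertices has at most $\frac12q(q+1)^2-q$ edges, and we find the graphs attaining this bound. More generally, for $0\le r\le cq^{2/3}$, a $C_4$-free graph on $q^2+q+1-r$ vertices with nearly $\frac12q(q+1)^2-r(q+1)$ edges, or more, is a subgraph of a polarity graph. The exponent $2/3$ is best possible. For prime powers $q$ we also determine $ex(q^2+q+1-r,C_4)$ to within $O(r^{3/2})$ for all $r\le(\frac12-\eps)q$.
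\end{abstract}

\maketitle

Write $ex(n,C_4)$ for the maximum number of edges in a graph on $n$ vertices with no cycle of length four, and $EX(n,C_4)$ for the set of $C_4$-free graphs attaining this maximum. Reiman \cite{R} showed that $ex(n,C_4)\le\frac n4(1+\sqrt{4n-3})$. Constructions of Brown \cite{Br} and of Erd\H{o}s, R\'enyi and S\'os \cite{ERS} show that this is asymptotically correct. Exact values are much harder to obtain, and the known infinite families of them come from projective planes.

Let $\pi$ be a polarity of a projective plane of order $q$, that is, an incidence-preserving involution exchanging points and lines. The \emph{polarity graph} has the points as its vertices, with distinct $x,y$ adjacent when $x\in\pi(y)$. It is $C_4$-free. The \emph{absolute} points, those with $x\in\pi(x)$, have degree $q$, and the others have degree $q+1$. Baer \cite{Ba} proved that there are always at least $q+1$ absolute points. If there are exactly $q+1$, the polarity is called \emph{orthogonal}, and the number of edges is
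$$F=\tfrac12q(q+1)^2.$$
For every prime power $q$ the form $x_1y_1+x_2y_2+x_3y_3$ over $\mathbb F_q$ gives an orthogonal polarity graph $ER_q$.

F\"uredi \cite{F1,F2} proved that $ex(q^2+q+1,C_4)\le F$ for $q>13$. In unpublished work he also showed that only orthogonal polarity graphs attain this bound when $q$ is large (see \cite{FS}). Lazebnik asked whether such a graph remains extremal when an absolute point is deleted. Firke, Kosek, Nash and Williford \cite{FKNW} answered this for even $q$ by proving $ex(q^2+q,C_4)\le F-q$, and they announced a description of the extremal graphs for large even $q$. He, Ma and Yang \cite{HMY} proved, again for even $q$, that a $C_4$-free graph on $q^2+q+1$ vertices with at least $F-\frac q2+o(q)$ edges is a subgraph of a polarity graph. For fewer vertices, Ma and Yang \cite{MY} proved that $ex(q^2+q+1-r,C_4)\le F-0.92rq$ when $r$ is large and $r\le0.01q$. Their constant tends to $1$ as $r\to\infty$ and $r/q\to0$. Lower bounds in this range come from deleting vertices of $ER_q$ \cite{ABL,TT}, and McCuaig conjectured that every extremal graph is a subgraph of a polarity graph (see \cite{FS}).

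Our first result answers Lazebnik's question for all large $q$.

\begin{theorem}\label{main}
For every sufficiently large integer $q$, even or odd, $ex(q^2+q,C_4)\le\frac12q(q+1)^2-q$. The graphs attaining this bound are exactly those obtained from an orthogonal polarity graph of order $q$ by deleting an absolute point.
\end{theorem}

It follows from the case $r=1$ of the next theorem. The case where $r=0$ and $q$ is even is the result of He, Ma and Yang.

\begin{theorem}\label{stab}
For every $\eps\in(0,\frac12)$ there is $c>0$ such that the following holds for all large $q$ and all $0\le r\le cq^{2/3}$. Every $C_4$-free graph with $q^2+q+1-r$ vertices and at least $F-r(q+1)-(\frac12-\eps)q$ edges is a subgraph of a polarity graph of order $q$.
\end{theorem}

We show at the end of the paper that this fails for infinitely many $q$ with $r=(2+o(1))q^{2/3}$. The theorem confirms McCuaig's conjecture in the following range.

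\begin{corollary}\label{mcc}
There is $c>0$ such that, for all large prime powers $q$ and $0\le r\le cq^{2/3}$, every graph in $EX(q^2+q+1-r,C_4)$ is an induced subgraph of a polarity graph of order $q$. In particular, $ex(q^2+q-1,C_4)=F-2q$ and $ex(q^2+q-2,C_4)=F-3q+1$.
\end{corollary}

For larger $r$ we do not obtain exact values. We do improve the bound of Ma and Yang to one with the optimal constant and an error term of the optimal order.

\begin{theorem}\label{range}
Fix $\eps>0$. For all large $q$ and $0\le r\le(\frac12-\eps)q$,
$$ex(q^2+q+1-r,C_4)\le F-rq+O_\eps(r^{3/2}).$$
If $q$ is a prime power, then also $ex(q^2+q+1-r,C_4)\ge F-rq$.
\end{theorem}

The plan is to prove a rough bound first, and to use it to discard a few exceptional vertices. We then add edges, loops and vertices until the graph is regular, show that the result is a projective plane, and put the discarded vertices back. The use of deficiencies and of neighborhood counts follows \cite{F1,F2,FKNW,HMY}, and the deletion of vertices of small degree follows \cite{MY}. Lemma \ref{edge} is modeled on Bruen's argument for blocking sets \cite{Bn}, and the recovery of missing points from cliques is in the spirit of Bruck's completion of nets \cite{Bk}. Lemma \ref{excess} adapts the eigenvalue arguments of \cite{ERS} and of Parsons \cite{P}. Throughout, $q$ is large; we do not compute how large.

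We begin with notation. A \emph{looped graph} is given by a symmetric $0$--$1$ matrix $A$. A vertex with a loop belongs to its own neighborhood $\Gamma(x)$, and its degree is still $d(x)=|\Gamma(x)|$. A looped graph is $C_4$-free if $A$ has no $2\times2$ submatrix of ones. In that case two distinct vertices have at most one common neighbor, and two distinct vertices with loops are nonadjacent. The word \emph{graph} alone means that there are no loops.

Putting loops on the absolute points turns a polarity graph into a $(q+1)$-regular $C_4$-free looped graph on $q^2+q+1$ vertices. Conversely, any such looped graph has $A^2=qI+J$. Its neighborhoods are then the lines of a plane of order $q$, and $x\mapsto\Gamma(x)$ is a polarity.

Consider a $C_4$-free looped graph on $n=q^2+q+1-r$ vertices, where $|r|\le q$. We treat functions on the vertices as column vectors, and write $f(X)=\sum_{x\in X}f(x)$. Define
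$$f(x)=q+1-d(x),\qquad g=Af,\qquad \phi=\sum_xf(x),\qquad \Psi=\phi-r(q+1).$$
We call $f$ the \emph{deficiency}. Let $D$ be the set of vertices with $f\ge1$, and let $Y$ be its complement. Two distinct vertices are \emph{uncovered} if they have no common neighbor. Let $U$ denote the graph of uncovered pairs and also its adjacency matrix, and let $U(x)$ and $u(x)$ be the neighborhoods and degrees in $U$. Finally put
$$M=U+\operatorname{diag}(f)=qI+J-A^2,\qquad T=AM.$$
For a graph with $e$ edges we have
\begin{equation}\label{ePsi}
e=F-r(q+1)+\tfrac12(q+1-\Psi).
\end{equation}
Deleting an edge raises $\Psi$ by $2$. Deleting a loopless vertex $v$ raises $r$ by $1$ and lowers $\Psi$ by $2f(v)$.

\begin{lemma}\label{ident}
For all vertices $x,y$, every vector $\xi$ and every real $b$,
\begin{align}
u&=qf+g-r\one,\label{iu}\\
T_{xy}-T_{yx}&=f(y)-f(x),\label{iT}\\
(AMA+M^2)_{xy}&=qM_{xy}+g(x)+g(y)+f(x)f(y)-r,\label{iM}\\
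\|A\xi-b\one\|^2&=q\|\xi\|^2-\xi^{\top}M\xi+2bf\cdot\xi+\big(\xi\cdot\one-b(q+1)\big)^2-b^2(q+r).\label{iV}
\end{align}
\end{lemma}

\begin{proof}
We have $u(x)=n-1-\sum_{w\in\Gamma(x)}(d(w)-1)$, which is (\ref{iu}). Next, $AM-MA=AJ-JA=\one f^{\top}-f\one^{\top}$, which is (\ref{iT}). Multiplying this on the right by $A$ gives
$$AMA=M(qI+J-M)+\one g^{\top}-fd^{\top}.$$
Substituting $M\one=(q+1)f+g-r\one$ yields (\ref{iM}). For (\ref{iV}), expand the square and use $A^2=qI+J-M$ and $n=(q+1)^2-(q+r)$.
\end{proof}

Since $g\cdot\one=(q+1)\phi-\|f\|^2$, summing (\ref{iu}) gives
\begin{equation}\label{reiman}
\|f\|^2+rn\le(2q+1)\phi.
\end{equation}
The next three lemmas bound $\Psi$ from below. The first makes no assumption on the degrees.

\begin{lemma}\label{rough}
Fix $\eps>0$. A $C_4$-free graph with $1\le r\le(\frac12-\eps)q$ has $\Psi\ge-O_\eps(q^{3/2})$.
\end{lemma}

\begin{proof}
We may assume $\Psi\le0$. Then $\phi\le(\frac12-\eps)q(q+1)$, and $\|f\|^2\le2q^3$ by (\ref{reiman}). Put
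$$b=|Y|/(q+1)\le q,\qquad N=-f(Y)\ge0,\qquad \nu=A\one_Y-b\one.$$
By (\ref{iV}) we have $\|\nu\|^2\le q|Y|+N$, and by (\ref{iu}),
\begin{equation}\label{uY}
0\le u(Y)=b\Psi-qN+f\cdot\nu.
\end{equation}
Thus $q^2N^2\le2q^3(q|Y|+N)$, so $N\le q\sqrt{2|Y|}+2q$. It follows that $f(D)=\phi+N=O(q^2)$ and $\|\nu\|=O(q^{3/2})$. Also $n-|Y|\le\phi+N$, which forces $b\ge q/20$.

We now improve the lower bound on $u(Y)$. Let $\omega=\min(1,f/\sqrt q)$ on $D$ and $\omega=0$ on $Y$, and put $W=\omega\cdot f$. Then $\|\omega\|^2\le W/\sqrt q$, and $b'=\omega\cdot\one/(q+1)=O(\sqrt q)$. So (\ref{iV}) gives $\|A\omega-b'\one\|^2=O(\sqrt q\,W)$. Moreover $\nu\cdot\one=N+b(q+r)=O(q^2)$. Since $\omega$ vanishes on $Y$,
$$u(Y)\ge\omega^{\top}(J-A^2)\one_Y=bW-(A\omega)\cdot\nu\ge bW-O\big(q^{7/4}\sqrt W+q^{5/2}\big).$$

Next we bound $f\cdot\nu$ from above. The vertices of $Y$ contribute at most $bN$, because $\nu\ge-b$. The vertices with $f>\sqrt q$ contribute at most $(q-b)W$, because $\nu\le q-b$ on $D$. On the remaining vertices $\sum f^2\le\sqrt q\,W$, so they contribute $O(q^{7/4}\sqrt W)$. Substituting in (\ref{uY}), we obtain
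\begin{equation}\label{WN}
(2b-q)W+(q-b)N\le b\Psi+O\big(q^{7/4}\sqrt W+q^{5/2}\big).
\end{equation}

If $b\ge(1+\eps)q/2$, the left side is at least $\eps qW$. Otherwise $|D|=n-b(q+1)\ge\phi$. As $\omega f\le f-1+f/\sqrt q$ on $D$, we then have $N\ge f(D)-|D|\ge W-O(q^{3/2})$, and the left side is at least $bW-O(q^{5/2})$. In both cases
$$b\Psi\ge\min(\eps,\tfrac1{20})qW-O\big(q^{7/4}\sqrt W+q^{5/2}\big)\ge-O_\eps(q^{5/2}),$$
and the lemma follows.
\end{proof}

When the minimum degree is large, a sum of squares gives more.

\begin{lemma}\label{sos}
Consider a $C_4$-free graph with $0\le r\le q/4$ and $f\le L$ everywhere, where $1\le L\le q/10$. Put $h=r\one-g$. Then
$$\sum_{D}(h-f-L+1)^2+\frac12\sum_Yh^2\le\Psi^2+\big((2L-1)q+L^2+2r-1\big)\Psi+(q+2)r(L^2+r).$$
\end{lemma}

\begin{proof}
Let $\psi=f-\frac12$ on $D$ and $\psi=\frac12-L+Lf$ on $Y$. Checking the three cases shows that $f(x)f(y)\ge\psi(x)+\psi(y)$ for all $x,y$. Hence $f^{\top}Uf\ge2\psi\cdot u$. We have three identities, the first being (\ref{iV}) with $\xi=f$ and $b=r$:
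\begin{align*}
\|h\|^2+f^{\top}Uf+\textstyle\sum f^3-(q+2r)\|f\|^2&=\Psi^2-r^2(q+r),\\
\|f\|^2-\textstyle\sum h&=(q+1)\Psi+r(q+r),\\
\textstyle\sum f&=\Psi+r(q+1).
\end{align*}
Add them with weights $1$, $2L-1$ and $\kappa=(L-1)^2+2r-1$. On the right, $\Psi^2$ and $\Psi$ have the stated coefficients, and the remaining term is
$$r\big(q(L^2+r-1)+2Lr-r^2+r+L^2-2L\big)\le(q+2)r(L^2+r).$$
The left side is at least $\sum\tau$, where
$$\tau=h^2+2\psi u+f^3-(q+2r-2L+1)f^2-(2L-1)h+\kappa f.$$

Recall that $u=qf-h$. On $D$ this gives
$$\tau=(h-f-L+1)^2+(f-1)\big((f+L-1)^2+(q+1-2r)f\big),$$
and the second term is nonnegative. On $Y$ it gives
$$\tau=h^2+2Lfu+\big(\kappa-(2L-1)q\big)f+f^3-(q+2r-2L+1)f^2.$$
Here $|h|=q|f|+u$ and $\kappa\le(2L-1)q$. Also $|f|\le q$, since $d(x)(q-L)\le n-1$ for every $x$. Therefore $\tau\ge h^2(1-2L/q-3/q)\ge h^2/2$ on $Y$.
\end{proof}

\begin{lemma}\label{weak}
There is an absolute constant $C_0$ such that every $C_4$-free graph with $0\le r\le q/4$ has $\Psi\ge-C_0r^{3/2}$.
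\end{lemma}

\begin{proof}
The case $r=0$ follows from (\ref{reiman}). By Lemma \ref{rough} we can choose $C_0\ge20$ so that the statement holds for $r=\lfloor q/4\rfloor$. We use downward induction on $r$.

Suppose the statement holds for $r+1$ but fails for $r\ge1$. By deleting edges we find a graph with $-C_0r^{3/2}-2\le\Psi<-C_0r^{3/2}$. Deleting any vertex $v$ and using the induction hypothesis, we get
$$2f(v)<C_0\big((r+1)^{3/2}-r^{3/2}\big)\le2C_0\sqrt r.$$
So Lemma \ref{sos} applies with $L=C_0\sqrt r$. Since $\Psi<-Lr$ and $\Psi^2\le(Lr+2)^2\le L^2rq/3$, its right side is at most
$$L^2rq\Big(\frac13-2+\frac1L+\Big(1+\frac2q\Big)\Big(1+\frac1{C_0^2}\Big)\Big)<0.$$
This is a contradiction.
\end{proof}

We turn to the completion of a nearly regular graph to a regular one. Let $\eta\le1/100$ be a small positive absolute constant, to be fixed in Lemma \ref{var}. Let $\gamma>0$ be sufficiently small in terms of $\eta$, and let $q$ be large in terms of both. Put
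$$K=\gamma q^{2/3},\qquad\delta=\gamma^3,\qquad\text{so that }K^3=\delta q^2.$$
In the next three lemmas the implied constants do not depend on $\eta$ or $\gamma$. Call a $C_4$-free looped graph \emph{tame} if
$$f\ge0\ \text{ and }\ g+\sqrt q\,f\le\eta q\ \text{ at every vertex},\qquad r\le K,\qquad\Psi+2\sqrt q\,r\le K^2/2.$$
Call it \emph{maximal} if it is tame and is not a proper subgraph of another tame looped graph.

In a tame looped graph, $\phi\ge0$ gives $\Psi\ge-r(q+1)$. It follows that $|r|\le K$, $\Psi\le K^2$ and $\phi\le2Kq$. Every vertex has at most $g\le\eta q$ neighbors in $D$, and so at least $q/2$ neighbors in $Y$. By (\ref{iu}) we have $u+f\le2qf$ on $D$ and $u\le2\eta q$ on $Y$. The entries of $M$ are nonnegative, and (\ref{iM}) gives
\begin{equation}\label{key}
(AMA)_{xy}+(M^2)_{xy}\le qM_{xy}+g(x)+g(y)+f(x)f(y)+K\le qM_{xy}+3\eta q.
\end{equation}
In particular, two distinct vertices with a common neighbor have at most $3\eta q$ common neighbors in $U$. Finally, $A^2f=qf+\phi\one-Mf$ gives
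\begin{equation}\label{Ag}
g(\Gamma(x))\le qf(x)+\phi.
\end{equation}

\begin{lemma}\label{edge}
In a maximal looped graph, $T_{xy}$ and $T_{yx}$ are at most $g(y)+O(K)$ for all $x,y$.
\end{lemma}

\begin{proof}
By (\ref{iT}) it suffices to bound $T_{yx}$. If $x\in\Gamma(y)$, then $T_{yx}=f(x)\le K$. So assume $x\notin\Gamma(y)$, where $x=y$ is allowed. Let $Z$ be the set of $z\in\Gamma(x)$ that have a common neighbor with $y$. Then
$$|Z|=d(x)-T_{xy}=d(y)-T_{yx}.$$

Suppose that $Z$ is empty. Then $T_{xy}=d(x)$ and $T_{yx}=d(y)$, so $u(x),u(y)>q/2$ and $x,y\in D$. If $x\neq y$, they cannot both have loops. Indeed, we would then have $(AMA)_{xy}\ge T_{xy}+T_{yx}-1>3q/2$, contrary to (\ref{key}). There is also no walk of length three from $x$ to $y$. Hence adding the edge or loop $xy$ creates no $2\times2$ submatrix of ones. At $x$ and $y$ it lowers $f$ by $1$ and raises $g$ by at most $\sqrt q$, and elsewhere it does not raise $g$. It also lowers $\Psi$. The result is tame, contradicting maximality.

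So $Z$ is nonempty. For $z\in Z$ we have $M_{zy}=0$ and $(AMA)_{zy}=\sum_{x'\in\Gamma(z)}T_{yx'}\ge T_{yx}$. By (\ref{key}),
$$T_{yx}\le g(y)+g(z)+f(z)f(y)+K\le3\eta q.$$
This shows that $|Z|\ge q/2$. Now average the first inequality over $z\in Z$, using $g(Z)=O(Kq)$ from (\ref{Ag}) and $f(Z)f(y)\le q^{3/2}$.
\end{proof}

We use this to show that almost all deficiencies are equal to $1$ and that $g$ is nearly constant. Put
$$a=\frac{\phi}{q+1}\le2K,\qquad\Sigma=\|g-a\one\|^2,\qquad S=\sum_xf(x)(f(x)-1),\qquad E(y)=u(\Gamma(y)\cap Y).$$
On $Y$ we have $u=(g-a)+\Psi/(q+1)$. By (\ref{Ag}), the sum of $g-a$ over $\Gamma(y)$ is at most $(q+a)f(y)$. Therefore
\begin{equation}\label{Ey}
E(y)+\sum_{w\in\Gamma(y)\cap D}(g(w)-a)\le K^2+2qf(y).
\end{equation}

\begin{lemma}\label{var}
If $\eta$ is small enough, every maximal looped graph satisfies $\Sigma+qS=O(\delta q\phi)$.
\end{lemma}

\begin{proof}
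Let $u_0(y)=|U(y)\cap Y|$ and $\Lambda=\Sigma+qS+\delta q\phi$. Note that $\|f\|^2=S+\phi\le\Lambda/(\delta q)$. Since $f(x)f(y)\ge f(x)+f(y)-1$ for $x,y\in D$,
$$f^{\top}Uf\ge\sum_D(2f-1)(qf-K-u_0)\ge q(2\|f\|^2-\phi)-2K\phi-2\sum_Dfu_0.$$
By (\ref{iV}) we have $\Sigma\le(q+2a)\|f\|^2-f^{\top}Uf$. Hence $\Sigma+qS/2\le6K\phi+2\sum_Dfu_0$. As $K\le\delta q$, this gives
\begin{equation}\label{Lam}
\Lambda=O\Big(\delta q\phi+\sum_Dfu_0\Big).
\end{equation}

Let $y\in D$ and $w\in\Gamma(y)\cap Y$. Every $z\in U(y)\cap Y$ has $T_{zw}=T_{wz}\ge M_{yz}=1$, by (\ref{iT}). Thus
$$u_0(y)\le(MAM)_{yw}=\sum_xT_{xy}M_{xw}\le u(w)\max_xT_{xy}.$$
Averaging over $w$ and using Lemma \ref{edge}, we obtain
\begin{equation}\label{u0}
\sum_Dfu_0=O\Big(\frac1q\sum_D\zeta E\Big),\qquad\text{where }\zeta=f\,(g+K).
\end{equation}

Let $\xi=\max(a-g,0)$ on $D$ and $\xi=0$ on $Y$, and put $b=\xi\cdot\one/(q+1)\le a^2$. By (\ref{iV}),
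$$\|A\xi-b\one\|^2\le q\Sigma+2a^3\phi=O(q\Lambda).$$
By (\ref{Ey}), on $D$ we have
$$E\le K^2+2qf+A\xi\le6K^2+E',\qquad\text{where }E'=2q(f-1)+|A\xi-b|.$$
The norm of $E'$ on $D$ is $O(\sqrt{q\Lambda})$. Also $\zeta\le3Kf+f|g-a|$ and $f\le\eta\sqrt q$, so
$$\sum\zeta\le3K\phi+\frac{\Lambda}{\sqrt{\delta q}},\qquad\|\zeta\|\le3K\|f\|+\eta\sqrt{q\Sigma}\le2\eta\sqrt{q\Lambda}.$$
Substituting in (\ref{u0}) gives
$$\sum_Dfu_0=O\Big(\frac{K^3}q\phi+\frac{K^2}{q\sqrt{\delta q}}\Lambda+\eta\Lambda\Big)=O(\delta q\phi+\eta\Lambda).$$
For small enough $\eta$, this and (\ref{Lam}) give $\Lambda=O(\delta q\phi)$.
\end{proof}

Now we can find a missing vertex.

\begin{lemma}\label{complete}
Every tame looped graph is a subgraph of a $(q+1)$-regular $C_4$-free looped graph on $q^2+q+1+s$ vertices, for some $0\le s\le K$.
\end{lemma}

\begin{proof}
Since $|r|\le K$ for tame looped graphs, we may pass to a maximal one. If $D$ is empty we are done, because $s=-r\ge0$ by (\ref{iu}). So suppose that $D$ is nonempty, and put $\beta=\sqrt{\delta q}\le K$.

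We first choose a typical vertex. By Lemma \ref{var}, at least $\phi-S\ge\phi/2$ vertices $y$ have $f(y)=1$. For these put $C_y=U(y)\cup\{y\}$. Each $z\in D$ lies in at most $2qf(z)$ of the sets $C_y$. Summing over these $y$, Lemma \ref{var} gives
$$\sum_y|g(y)-a|\le\sqrt{\phi\Sigma}=O(\beta\phi),\qquad\sum_y\sum_{C_y\cap D}|g-a|\le2q\|f\|\sqrt\Sigma=O(q\beta\phi),$$
and $\sum_y\sum_{C_y\cap D}(f-1)\le2qS=O(\delta q\phi)$. So there is $y$ with $f(y)=1$ such that $C=C_y$ satisfies
\begin{equation}\label{typ}
|g(y)-a|=O(\beta),\qquad\sum_{C\cap D}|g-a|=O(q\beta),\qquad\sum_{C\cap D}(f-1)=O(\delta q).
\end{equation}
We have $a-r\le K^2/q\le\beta$. Since $g\ge r$ on $Y$, we also have $r-a\le\sqrt{\Sigma/|Y|}=O(\beta)$. Hence $g(y)=O(K)$ and $|C|=q+1+g(y)-r=q+1+O(\beta)$.

Next we show that $C$ is nearly a clique of $U$. Column $y$ of $M$ is $\one_C$, so $T_{xy}=|\Gamma(x)\cap C|$. By (\ref{iT}) we have $T_{xy}\le T_{yx}+1$. So the number of ordered pairs of distinct vertices of $C$ with a common neighbor is
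$$\sum_xT_{xy}(T_{xy}-1)\le2\sum_xT_{yx}^2.$$
Let $\Gamma'=\Gamma(y)\cap D$. Then $|\Gamma'|\le g(y)=O(K)$, and (\ref{Ey}) shows that $E(y)$ and $g(\Gamma')$ are $O(K^2)$. Write $T_{yx}=p_x+p'_x$, where $p_x$ and $p'_x$ are the sums of $M_{wx}$ over $w\in\Gamma(y)\cap Y$ and over $w\in\Gamma'$. Then $T_{yx}^2\le2p_xT_{yx}+(p'_x)^2$. Since $\sum_xp_x=E(y)$, Lemma \ref{edge} gives $\sum_xp_xT_{yx}=O(K^3)$. Distinct vertices of $\Gamma'$ have the common neighbor $y$, so (\ref{key}) gives
$$\sum_x(p'_x)^2=\sum_{w,w'\in\Gamma'}(M^2)_{ww'}\le qg(y)+2g(y)g(\Gamma')+(K+1)g(y)^2=O(K^3).$$

Thus only $O(\delta q^2)$ pairs in $C$ have a common neighbor. All but $O(\delta q)$ vertices of $C$ lie in at most $q/10$ such pairs, and $y$ lies in none. Any two of these vertices have more than $3\eta q$ common neighbors in $U$, so they are uncovered by (\ref{key}). Extend them to a maximal clique $Q$ of $U$. Then $y\in Q\subseteq C\cap D$, and $j=q+1-|Q|$ is at most $\eta q$.

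If $j\le0$, shrink $Q$ so that $j=0$. Otherwise we claim that $j=O(\beta)$. Let $X$ be the set of vertices with no neighbor in $Q$. The vertices of $Q$ have disjoint neighborhoods of size at most $q$, so $|X|\ge n-q|Q|\ge jq-K$.

Consider $z\in C\setminus Q$. By maximality of $Q$, it has a common neighbor with some vertex of $Q$. By (\ref{key}), it is therefore uncovered with at most $3\eta q$ vertices of $Q$. Its common neighbors with the others are distinct and lie outside $X$, so $|\Gamma(z)\cap X|\le j+3\eta q\le4\eta q$. Every $x\in X\cap Y$ has $T_{xy}\ge1$ by (\ref{iT}), and so has a neighbor in $C\setminus Q$. As $|C\setminus Q|=j+O(\beta)$, we get $|X\cap Y|\le4\eta q(j+O(\beta))$. Therefore
$$\sum_{z\in Q}(a-g(z))=f(X)-ja\ge|X\cap D|-2Kj\ge jq/2-O(q\beta).$$
By (\ref{typ}) the left side is $O(q\beta)$, which proves the claim.

Now add a new vertex $\rho$ adjacent to the vertices of $Q$. The result is $C_4$-free, since $Q$ is a clique of $U$. We have $f(\rho)=j=O(\sqrt{\delta q})$, and $g(\rho)=O(\delta q)$ by (\ref{typ}). So $g(\rho)+\sqrt q\,f(\rho)\le\eta q$ when $\gamma$ is small. On $Q$ the value of $f$ drops by $1$ and $g$ rises by at most $j\le\sqrt q$, and elsewhere $g$ does not rise. Finally, $r$ drops by $1$ and $\Psi$ rises by $2j\le2\sqrt q$. The new looped graph is tame, contradicting maximality.
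\end{proof}

Counting edges will leave only the cases $s=0$ and $s=1$. The next lemma disposes of the second.

\begin{lemma}\label{excess}
For $q\ge7$, a $(q+1)$-regular $C_4$-free looped graph on $q^2+q+2$ vertices has at least $q-3$ loops.
\end{lemma}

\begin{proof}
By (\ref{iu}), $U$ is a perfect matching. Write $\bar v$ for the partner of $v$. Let $\ell=\operatorname{tr}A$ be the number of loops, and let $k=\operatorname{tr}AU$ be the number of $v$ adjacent to $\bar v$. We have $A^2=qI+J-U$, and $A$ commutes with $U$. On the $(-1)$-eigenspace of $U$ the eigenvalues of $A$ are $\pm\sqrt{q+1}$. On the $1$-eigenspace they are $q+1$, once, and $\pm\sqrt{q-1}$. Thus
\begin{equation}\label{trace}
\tfrac12(\ell-k)\in\sqrt{q+1}\,\mathbb Z,\qquad\tfrac12(\ell+k)-(q+1)\in\sqrt{q-1}\,\mathbb Z.
\end{equation}
As $q+1$ and $q-1$ are not both squares, either $k=\ell$ or $k+\ell=2(q+1)$.

Let $v$ be a loopless vertex. Sending $w$ to the common neighbor of $v$ and $w$ is an involution of $\Gamma(v)\setminus\{\bar v\}$. Its fixed points are the neighbors of $v$ that have loops. So the number of these neighbors, increased by $1$ if $v$ is adjacent to $\bar v$, has the parity of $q+1$.

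If $q$ is even, it follows that $q^2+q+2\le\ell(q+1)+k\le\ell(q+2)+2(q+1)$. This gives $\ell\ge q-3$.

Let $q$ be odd. If $\ell=0$, then $k=0$ by parity. By (\ref{trace}), $\sqrt{q-1}$ is then an integer dividing $2$, which is impossible. Suppose that $1\le\ell<q$. A vertex with a loop has $q$ loopless neighbors, and at most $\ell-1$ of them are adjacent to a second vertex with a loop. By parity the others are adjacent to their partners. Hence $k\ge\ell(q+1-\ell)>\ell$, and so $k+\ell=2(q+1)$. Now $\ell(q+2-\ell)\le2(q+1)$ forces $\ell\le2$. But (\ref{trace}) shows that $\sqrt{q+1}$ is an integer dividing $q+1-\ell$, and hence dividing $\ell$. This is a contradiction.
\end{proof}

We are now ready to prove the theorems.

\begin{pfstab}
Take $\gamma$ small enough for Lemma \ref{complete} and with $4\gamma^{3/2}\le\eps/2$, and let $c=\gamma/2$. Let $G$ be as in the theorem. By (\ref{ePsi}), $\Psi(G)\le(2-2\eps)q+1$.

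We first find a large tame subgraph. Delete vertices of deficiency greater than $L=q^{0.35}$, one at a time, for as long as there are any. After $i\le q^{2/3}$ deletions, Lemma \ref{weak} gives
$$-C_0(2q^{2/3})^{3/2}\le\Psi\le2q-2iL.$$
So the process stops after $O(q^{0.65})$ steps, at a graph $G_1$ with $f\le L$ and $|\Psi|=O(q)$. For $G_1$ the right side of Lemma \ref{sos} is $O(q^{2.37})$. Hence only $O(q^{0.41})$ vertices of $G_1$ have $|h|\ge q^{0.98}$. These include all vertices with $f<0$, since such vertices have $|h|\ge q|f|$. For the same reason, the negative deficiencies sum to $O(q^{0.37})$ in absolute value.

Delete all vertices with $|h|\ge q^{0.98}$, and call the resulting graph $G'$ and its vertex set $V'$. A deleted vertex has at most one common neighbor with a remaining one. So $f$ and $g$ rise by only $O(q^{0.41})$, and in $G'$ we have $0\le f=O(q^{0.41})$ and $g=O(q^{0.98})$.

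Let $B=V(G)\setminus V'$, so that $|B|=O(q^{0.65})$. For $v\in B$ put $S_v=\Gamma_G(v)\cap V'$ and $k_v=q+1-|S_v|$. The deficiency of $v$ when it was deleted was at least $k_v-|B|$. Therefore, for every $B_0\subseteq B$ with $|B_0|\le2$,
\begin{equation}\label{upper}
\Psi(G')\le(2-2\eps)q-2\sum_{v\in B_0}k_v+o(q).
\end{equation}
In particular $G'$ is tame.

By Lemma \ref{complete}, $G'$ lies in a $(q+1)$-regular $C_4$-free looped graph $H$ on $q^2+q+1+s$ vertices. Let $R=V(H)\setminus V'$, so that $|R|=r+|B|+s\le2K$. Suppose that $H$ has $\ell$ loops, of which $\ell_R$ are in $R$, and that $m$ edges of $H$ between distinct vertices of $V'$ are missing from $G'$. Let $\sigma$ be the sum of the degrees of $H[R]$. Counting pairs with a common neighbor gives $\sigma\le|R|(\sqrt{|R|}+1)\le4K^{3/2}\le\eps q/2$. The total deficiency of $G'$ is $(q+1)|R|-\sigma+\ell-\ell_R+2m$, so
$$\Psi(G')=s(q+1)-\sigma+\ell-\ell_R+2m.$$
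Together with (\ref{upper}), this gives
\begin{equation}\label{budget}
s(q+1)+\ell+2m+2\sum_{v\in B_0}k_v\le(2-\eps)q\qquad\text{whenever }B_0\subseteq B,\ |B_0|\le2.
\end{equation}
Taking $B_0$ empty excludes $s\ge2$, and with Lemma \ref{excess} it excludes $s=1$. So $H$ is a polarity graph with its loops, and $\ell\ge q+1$ by Baer's theorem. Now (\ref{budget}) gives $|S_v|\ge(1+\eps)q/2$ for every $v\in B$.

It remains to place the vertices of $B$. Fix $v\in B$, and let $x_z=|\Gamma_H(z)\cap S_v|$ for $z\in V(H)$. Since $H$ is a plane, $\sum_zx_z(x_z-1)=|S_v|(|S_v|-1)$. For $z\in V'$, let $\mu_z$ be the number of $H$-neighbors of $z$ in $V'$ that are not $G'$-neighbors. As $G$ is $C_4$-free, $z$ has at most one $G'$-neighbor in $S_v$, so $x_z\le\mu_z+1$. Also $\mu_z\le\sqrt q$ and $\sum\mu_z\le\ell+2m\le2q$. Hence $V'$ contributes only $O(q^{3/2})$ to the sum, and
$$\sum_{z\in R}x_z^2\ge(1-o(1))|S_v|^2.$$
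Two lines meet in one point, so any $\lceil\sqrt q\rceil$ or fewer of the $x_z$ sum to at most $|S_v|+q\le3|S_v|$. Apart from the $\lceil\sqrt q\rceil$ largest, the $x_z$ with $z\in R$ are thus at most $3|S_v|/\sqrt q$, and their squares sum to $o(|S_v|^2)$. It follows that some $\rho_v\in R$ has $x_{\rho_v}\ge|S_v|/4>\eta q$.

We claim that $S_v\subseteq\Gamma_H(\rho_v)$. Suppose that $p\in S_v\setminus\Gamma_H(\rho_v)$. The vertices $p'\in S_v\cap\Gamma_H(\rho_v)$ have distinct common neighbors $z$ with $p$ in $H$. With $f$ and $g$ computed in $G'$, at most $f(p)$ of these $z$ are not $G'$-neighbors of $p$. Each of the others is not a $G'$-neighbor of its $p'$, and so has $f(z)\ge1$. Hence $x_{\rho_v}\le f(p)+g(p)\le\eta q$, a contradiction.

The map $v\mapsto\rho_v$ is injective. Indeed, two subsets of a line, each of size at least $(1+\eps)q/2$, share two points, and this would give a 4-cycle in $G$.

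Finally, let $v,w\in B$ be adjacent in $G$, and suppose that $\rho_v,\rho_w$ are nonadjacent in $H$. For $p\in\Gamma_H(\rho_v)$ let $p^*$ be the common neighbor of $p$ and $\rho_w$. This is a bijection from $\Gamma_H(\rho_v)$ to $\Gamma_H(\rho_w)$. Leaving out the common point of these two lines, at least $q-k_v-k_w$ vertices $p\in S_v$ have $p^*\in S_w$. The corresponding edges $pp^*$ are distinct and are not loops. None of them is in $G$, for otherwise $vpp^*w$ would be a 4-cycle. So $m\ge q-k_v-k_w$, which contradicts (\ref{budget}) with $B_0=\{v,w\}$.

Thus the map which fixes $V'$ and sends each $v\in B$ to $\rho_v$ embeds $G$ in the polarity graph.
\end{pfstab}

Suppose that a polarity graph has $\ell$ absolute points, and that a set $R$ of $r$ vertices spans $e(R)$ edges and contains $\ell_R$ absolute points. The number of edges left after deleting $R$ is
\begin{equation}\label{count}
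F-r(q+1)+e(R)+\ell_R-\tfrac12(\ell-q-1).
\end{equation}

\begin{pfmain}
Apply Theorem \ref{stab} with $\eps=1/4$. A $C_4$-free graph with $q^2+q$ vertices and at least $F-q$ edges is a subgraph of a polarity graph with one vertex deleted. For $r=1$ the quantity (\ref{count}) is at most $F-q$, with equality exactly when $\ell=q+1$ and $\ell_R=1$. This proves Theorem \ref{main}.

If $q$ is a prime power, deleting vertices from $ER_q$ shows that extremal graphs have at least $F-r(q+1)$ edges. So they are subgraphs of polarity graphs, and being extremal they are induced. Absolute points are pairwise nonadjacent, so $e(R)+\ell_R$ is at most $2$ for $r=2$ and at most $4$ for $r=3$. These values are attained in $ER_q$ by two absolute points, and by two absolute points together with their common neighbor.
\end{pfmain}

\begin{pfrange}
Let $c$ be given by Theorem \ref{stab} for $\eps=1/4$. For $r\le cq^{2/3}$ the upper bound follows from that theorem and (\ref{count}), since $e(R)+\ell_R=O(r^{3/2})$. For larger $r$ we have $q=O(r^{3/2})$. The bound then follows from (\ref{ePsi}), using Lemma \ref{weak} if $r\le q/4$ and Lemma \ref{rough} otherwise. For the lower bound, delete $r$ absolute points from $ER_q$.
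\end{pfrange}

We close with the limits of these results. If $q$ is a power of the prime power $t$, the points of $ER_q$ with coordinates in $\mathbb F_t$ induce a copy $R_0$ of $ER_t$. Here $r=t^2+t+1$, and by (\ref{count}) deleting $R_0$ leaves more than $F-rq+\frac12t^3$ edges. So the order of the error term in Theorem \ref{range} cannot be lowered.

Now let $q=t^3$ be odd and large. The orthogonal group has three orbits on the vertices of $ER_q$, of sizes $q+1$ and $q(q\pm1)/2$. The expected intersection of $R_0$ with a random image of itself is therefore at most
$$\frac{(t+1)^2}{q+1}+\frac{2t^4}{q(q-1)}<1.$$
So there are two disjoint copies of $ER_t$. Deleting both gives $r=(2+o(1))q^{2/3}$ and leaves at least $F-r(q+1)+q$ edges. As in an example of \cite{HMY}, remove all edges at one vertex and join it to a former non-neighbor of degree $q+1$. The new graph is $C_4$-free, has at least $F-r(q+1)$ edges, and has a vertex of degree $q+2$. Hence the exponent $2/3$ in Theorem \ref{stab} is best possible.

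We do not know whether Theorem \ref{range} holds for all $r\le q$, as the speculation in \cite{MY} would suggest, but there is an obstacle at $q/2$. Fix $0<\theta<\frac12$. Suppose there were $q$-regular $C_4$-free graphs on $q^2-q+m$ vertices, with $m\sim(1-\theta)q$, whose uncovered pairs form disjoint cliques of size $m$. Joining each of $q^2+q+1-r-(q^2-q+m)$ new vertices to its own clique would give, for $q/2\le r\le q$, a $C_4$-free graph with
$$\Psi=\big(\theta(1+2\theta-2r/q)+o(1)\big)q^2.$$
An extension of Theorem \ref{range} to $r=\lambda q$ with $\lambda>\frac12$ would therefore rule out such graphs for every $\theta<\lambda-\frac12$. We can neither construct nor exclude them.

\end{document}
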